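\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\begin{document}
\title[Nonlocal Diffusion with Ignition and Bistable Reactions]{Propagation Dynamics for Multidimensional Nonlocal Diffusion Equations with Ignition and Bistable Reactions: Invasion, Erosion and Arbitrary Front Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t=\J\star u-u+f(u)$ in $\R^N$ with an ignition or bistable reaction and an asymmetric kernel of finite first moment. For every initial support, the solution follows, up to $o(t)$, the Hamilton--Jacobi flow generated by the front speeds $c_e^*$. This gives a general Freidlin--G\"artner formula. It reduces to the Minkowski-sum formula of the KPP theory exactly when $c_e^*$ is a support function.

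The intrinsic spreading set is nonempty for all kernels in all dimensions if and only if $f$ is of ignition type. For bistable reactions we prove a nonlinear centerpoint theorem with the sharp constant $1/(N+1)$. We also construct a single smooth bistable reaction whose speeds approximate, as the kernel varies, every continuous function on the sphere. For $N\ge2$ and a generic kernel, the Maxwell point of the Nagumo equation opens into an interval on which each stable state erases every bounded island of the other.
\end{abstract}
\maketitle

\section{Introduction}
This paper is devoted to the large-time behavior of solutions of
\begin{equation}\label{equation}
u_t=\J\star u-u+f(u),\quad t>0,\ x\in\R^N,
\end{equation}
where $\J\star u(t,x)=\int\J(y)u(t,x-y)\,dy$. The initial datum $u_0$ is a Borel function with values in $[0,1]$. The main case is $u_0=\mathbbm 1_U$, where $U$ may be unbounded. By a \emph{kernel} we mean a function satisfying
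\begin{itemize}
\item[(J):] $\J\ge0$, $\int\J=1$, $\int|y|\J(y)\,dy<+\infty$, and $\J$ is bounded below by a positive constant near the origin.
\end{itemize}
No symmetry is required. The reaction satisfies
\begin{itemize}
\item[(F):] $f\in C^1([0,1])$, $f(0)=f(1)=0$, $f'(1)<0$, and $f>0$ on $(\theta,1)$ for some $\theta\in(0,1)$. Moreover, either $f=0$ on $[0,\theta]$ (\emph{ignition}), or $f<0$ on $(0,\theta)$ and $f'(0)<0<f'(\theta)$ (\emph{bistable}).
\end{itemize}

For the local equation $u_t=\Delta u+f(u)$, the front speed $c^*$ has the sign of $\int_0^1f$. When it is positive, large compactly supported data spread like the ball of radius $c^*t$ \cite{FM,AW}. Thus one stable state invades the other, except at the Maxwell point $\int_0^1f=0$. When the speed $c_e^*$ depends on the direction, the ball is replaced by the \emph{intrinsic spreading set}
\begin{equation}\label{S}
\mathcal S:=\{x\in\R^N:\ x\cdot e<c_e^*\text{ for all }e\in\Sph\},
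\end{equation}
provided this set is nonempty. This is the Freidlin--G\"artner formula \cite{FG,W82,R}. For unbounded supports, Hamel and Rossi \cite{HR} proved that the invaded region is close to $U+B_{c^*t}$. Guo, Hamel and Rossi \cite{GHR} obtained a Minkowski sum in periodic media when $\mathcal S$ is smooth, and noted that new phenomena appear when it is not.

One-dimensional fronts of \eqref{equation} are well understood \cite{BFRW,Ch,CDM,Y}. In several dimensions, Guo, Li and Liu \cite{GLL} treated asymmetric kernels with an exponential moment and KPP reactions. They showed that $\mathcal S$ contains the drift $\mathbf p=\int y\J(y)\,dy$ and that the invaded region is close to $U+t\mathcal S$. When $\partial\mathcal S$ is $C^1$, they derived a variational formula for the spreading speeds. For ignition and bistable reactions no formula for $c_e^*$ is available, and they left three questions open. How does a general support propagate? Is $\mathcal S$ nonempty? What is its geometry?

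We address all three, and the answers differ from the KPP case. A general support propagates according to a Hamilton--Jacobi equation whose Hamiltonian need not be convex (Theorems \ref{law} and \ref{FGformula}). The set $\mathcal S$ is always nonempty for ignition reactions, while for bistable ones there is a threshold that depends on the dimension (Theorem \ref{nonempty}). Bistable speeds satisfy no geometric constraint at all (Theorem \ref{universal}). Finally, the Minkowski-sum formula and the Maxwell rule both fail for generic kernels (Theorem \ref{generic}).

The closest earlier results are the following. Spreading from bounded sets when $\mathcal S\ne\varnothing$ goes back to Weinberger \cite{W82}. Geometric limits of the type of Theorem \ref{law} were proved by Barles and Souganidis \cite{BS}, who also treat nonlocal models with symmetric kernels, and by Lin and Zlato\v s \cite{LZ} in random media. We use the viscosity method of these papers; the additional ingredient is a localization lemma that needs only a first moment and allows pinned fronts. Ding and Giletti \cite{DG} prescribed bistable speeds of one sign in finitely many directions by varying a periodic reaction. In Theorem \ref{universal} the equation is homogeneous, the reaction is fixed, the approximation is uniform, and the speeds may change sign. Mutual erosion of two phases is known for cellular automata \cite{T,BG}, and threshold growth models \cite{GG} give discrete analogues of \eqref{S}. To our knowledge, Theorems \ref{nonempty}--\ref{generic} have no earlier counterpart for \eqref{equation}.

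\subsection*{Notations}
We follow \cite{HR,GLL}. The Hausdorff distance is $d_{\mathcal H}$, the support function of $U$ is $h_U(e)=\sup_{x\in U}x\cdot e$, and
\[
F_\lambda(t)=\{x:u(t,x)>\lambda\},\qquad U_\rho=\{x\in U:\dist(x,\R^N\setminus U)\ge\rho\}.
\]
A direction $e$ belongs to $\mathcal U(U)$ if $\dist(\tau e,U)/\tau\to0$ as $\tau\to+\infty$, and to $\mathcal B(U)$ if the lower limit of this ratio is positive. A set $\W=\operatorname{int}\overline{\W}$ is the \emph{spreading set} of $u$ if $u(t,tx)$ tends to $1$ locally uniformly in $\W$ and to $0$ locally uniformly outside $\overline{\W}$.

\subsection*{Outline of the paper}
Section \ref{main} contains the results and some examples. Section \ref{prelim} establishes the properties of front speeds that we need. Section \ref{proofs} contains the proofs. Its main tool is a reduction of kernels with many separated scales to an ordinary differential equation.

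\section{Main Results}\label{main}
\begin{proposition}\label{fronts}
Assume {\rm(J)} and {\rm(F)}. For each $e\in\Sph$ there is a unique $c_e^*\in\R$ such that \eqref{equation} has a solution $\phi(x\cdot e-c_e^*t)$ with $\phi$ nonincreasing, $\phi(-\infty)=1$ and $\phi(+\infty)=0$. The map $e\mapsto c_e^*$ is continuous.
\end{proposition}

Let $H$ be the positively $1$-homogeneous function with $H(e)=c_e^*$ on $\Sph$, and set
\[
r_-:=\max_{x\in\R^N}\min_{e\in\Sph}(c_e^*-x\cdot e),\qquad r_+:=\min_{x\in\R^N}\max_{e\in\Sph}(c_e^*-x\cdot e).
\]
Then $\mathcal S\neq\varnothing$ if and only if $r_->0$.

\subsection{General Initial Support}
For a $1$-Lipschitz function $\psi_0$, let $\psi$ be the viscosity solution of
\begin{equation}\label{HJ}
\psi_t+H(\nabla\psi)=0,\qquad\psi(0,\cdot)=\psi_0.
\end{equation}

\begin{theorem}[\textbf{Propagation law}]\label{law}
Assume {\rm(J)} and {\rm(F)}, and fix $\beta\in(\theta,1]$ and $\eps>0$. There is $T>0$ such that, for all $u_0$, all $1$-Lipschitz $\psi_0$ and all $t\ge T$:
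\begin{itemize}
\item[(a)] if $u_0=0$ on $\{\psi_0>0\}$, then $u(t,x)\le\eps$ wherever $\psi(t,x)\ge\eps t$;
\item[(b)] if $u_0\ge\beta$ on $\{\psi_0<0\}$, then $u(t,x)\ge1-\eps$ wherever $\psi(t,x)\le-\eps t$.
\end{itemize}
\end{theorem}

Both parts apply to $u_0=\mathbbm 1_U$ for any Borel set $U$, with $\psi_0$ the signed distance to $U$. No assumption is made on the signs of the speeds.

\begin{corollary}\label{erosion}
Assume {\rm(J)} and {\rm(F)}, and let $u_0=\mathbbm 1_U$.
\begin{itemize}
\item[1.] If $U$ is bounded and $r_-<0$, then $u(t,\cdot)\to0$ uniformly in $\R^N$.
\item[2.] If $U$ is bounded and $r_-=0$, then $F_\lambda(t)/t$ lies within distance $o(1)$ of a compact convex set with empty interior.
\item[3.] If $\R^N\setminus U$ is bounded and $r_+>0$, then $u(t,\cdot)\to1$ uniformly in $\R^N$.
\end{itemize}
\end{corollary}

For a nonempty set $V$, let $\psi^V$ solve \eqref{HJ} with $\psi_0=\dist(\cdot,V)$, and put
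\[
\W_t(V):=\{x:\psi^V(t,x)=0\}.
\]

\begin{theorem}[\textbf{General Freidlin--G\"artner formula}]\label{FGformula}
Assume {\rm(J)}, {\rm(F)} and $\mathcal S\ne\varnothing$. There is $\rho>0$ such that the following holds whenever $u_0=\mathbbm 1_U$ and $U_\rho\ne\varnothing$.
\begin{itemize}
\item[(i)] If $d_{\mathcal H}(U,U_\rho)<+\infty$, then $d_{\mathcal H}(F_\lambda(t),\W_t(U))=o(t)$ for every $\lambda\in(0,1)$.
\item[(ii)] If $\mathcal B(U)\cup\mathcal U(U_\rho)=\Sph$, then $u$ has the spreading set $\operatorname{int}\W_1(\mathcal C)$, where $\mathcal C=\{0\}\cup\R^+\mathcal U(U)$. For bounded $U$ this set is $\mathcal S$.
\end{itemize}
Moreover, for convex $V$,
\begin{equation}\label{hopf}
\W_t(V)=\{x:\ x\cdot e\le h_V(e)+tc_e^*\text{ for all }e\in\Sph\}.
\end{equation}
The Minkowski-sum formula $\W_t(V)=\overline V+t\overline{\mathcal S}$ holds for all $V$ if and only if $H$ is convex. If $H$ is not convex, it fails for a half-space, and $\partial\mathcal S$ is not $C^1$.
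\end{theorem}

\subsection{Nonemptiness of the Intrinsic Spreading Set}
In the bistable case we shall often assume $f'<1$ on $[0,1]$. This is the usual condition that excludes pinning \cite{BFRW}; without it, all speeds may vanish. For $\tau\in(0,1)$, let $\mathcal N_\tau$ be the class of bistable $f$ with $f'<1$ such that, for some $\alpha>0$,
\[
f(s)>\alpha\big(\mathbbm 1_{[\tau,1]}(s)-s\big)\quad\text{for }0<s<1.
\]
These are the reactions lying above a piecewise linear bistable reaction with threshold $\tau$. The \emph{Nagumo reaction} is $f(s)=\alpha s(1-s)(s-\theta)$ with $0<\alpha\le3$. It satisfies $f'<1$.

\begin{theorem}[\textbf{Centerpoint theorem}]\label{nonempty}
Assume {\rm(F)}.
\begin{itemize}
\item[(i)] If $f$ is of ignition type, then $\mathbf p\in\mathcal S$ for every kernel. If $f$ is bistable, then in every sufficiently large dimension there is a kernel with $\mathcal S=\varnothing$.
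\item[(ii)] Let $f$ be bistable with $f'<1$. Then $\mathcal S\ne\varnothing$ for every kernel on $\R^N$, provided
\begin{equation}\label{simplex}
\sum_{i=0}^Nf(v_i)>0\quad\text{whenever }v_i\in[0,1)\text{ and }\sum_{i=0}^Nv_i=1.
\end{equation}
\item[(iii)] If $\tau\le\frac1{N+1}$, then $\mathcal S\ne\varnothing$ for every $f\in\mathcal N_\tau$ and every kernel. If $\tau>\frac1{N+1}$, then $r_-<0$ for some $f\in\mathcal N_\tau$ and some kernel $\J\in C_c^\infty$.
\item[(iv)] For the Nagumo reaction, $\mathcal S\ne\varnothing$ for every kernel if $\theta<\frac1{N+1}$. If $(N-1)\theta^2+(N+3)\theta>2$, then $r_-<0$ for some kernel $\J\in C_c^\infty$.
\end{itemize}
\end{theorem}

The constant is that of Rado's centerpoint theorem \cite{Ra}: for every probability measure on $\R^N$ there is a point such that each closed half-space containing it has mass at least $1/(N+1)$.

\subsection{Geometry of the Front Speeds}
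For KPP reactions, the variational formula for $c_e^*$ makes $H$ convex. For bistable reactions there is no restriction.

\begin{theorem}[\textbf{Arbitrary front speeds}]\label{universal}
There is a bistable $f\in C^\infty([0,1])$, with $f'<1$ and $\int_0^1f=0$, that has the following property. For every $N\ge1$, $G\in C(\Sph)$ and $\eta>0$, there is a kernel $\J\in C_c^\infty(\R^N)$ such that
\[
\max_{e\in\Sph}|c_e^*-G(e)|<\eta.
\]
One can take $f$ arbitrarily close in $C^\infty$ to $s(1-s)(s-\frac12)$.
\end{theorem}

\begin{theorem}[\textbf{Loss of convexity and of the Maxwell rule}]\label{generic}
Let $N\ge2$, and give the set of kernels the $L^1$ distance.
\begin{itemize}
\item[(i)] For every ignition $f$ there is a kernel $\J\in C_c^\infty$ for which $H$ is not convex.
\item[(ii)] For every bistable $f$ with $f'<1$, the kernels for which $H$ is not convex form an open dense set.
\item[(iii)] Fix $\alpha$ in the Nagumo reaction. For each kernel in an open dense set, one has $r_-<0<r_+$ for all $\theta$ in a neighborhood of $\frac12$.
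\end{itemize}
\end{theorem}

By Corollary \ref{erosion}, in case (iii) neither state can invade from a bounded set, however large that set is.

\subsection{Examples}
Consider the Nagumo reaction in the plane. If $\theta<1/3$, large bounded populations invade, whatever the kernel. Now let
\[
\tfrac12(\sqrt{33}-5)\approx0.372<\theta<\tfrac12,
\]
so that $\int_0^1f>0$. Theorem \ref{nonempty}(iv) gives a smooth compactly supported kernel for which every bounded population dies out. The same statement with $N=1$, applied to the projections of this kernel, gives $c_e^*+c_{-e}^*>0$ for all $e$. Hence every sufficiently wide strip grows, and every bounded hole is filled.

In Theorem \ref{universal}, taking $G=1$ or $G=-1$ shows that one balanced reaction can advance in all directions or retreat in all directions. Taking for $G$ a support function shows that every convex body is a Hausdorff limit of intrinsic spreading sets of this reaction. The cubic $s(1-s)(s-\frac12)$ itself would not do, since its speeds are odd in $e$.

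We do not determine the exact threshold for the Nagumo reaction when $N\ge2$. Part (iv) places it between $1/(N+1)$ and $2/(N+3)$. Monostable reactions are not treated here.

\section{Preliminaries}\label{prelim}
Extend $f$ to a Lipschitz $C^1$ function on $\R$, smooth if $f$ is smooth and bistable. We require $f'$ to be bounded above by a negative constant outside $[0,1]$, except that $f=0$ on $(-\infty,0]$ in the ignition case.

Let $\mathcal M$ be the set of finite nonnegative measures on $\R$ that have a finite first moment and are not concentrated at $0$. Convergence in $\mathcal M$ is tested against continuous functions of at most linear growth. We write
\[
\mathcal L_\nu\phi(z)=\int(\phi(z-y)-\phi(z))\,\nu(dy),\qquad\mathcal Lu=\J\star u-u.
\]
For a measure $\mu$ on $\R^N$, $\mu_\xi$ denotes its image under $y\mapsto y\cdot\xi$.

Sub- and supersolutions are bounded Borel functions, defined at every point and Lipschitz in $t$. Gronwall's lemma gives, for $C\ge0$,
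\begin{equation}\label{MP}
w_t\le\mathcal Lw+Cw\text{ wherever }w>0\ \Longrightarrow\ e^{-Ct}\sup w_+(t,\cdot)\text{ is nonincreasing}.
\end{equation}
The same holds for $\mathcal L_\nu$, and downward jumps of $w$ in time are harmless. This contains the comparison principle.

Let $\mathcal F$ be the class of Lipschitz functions $g$ on $\R$, given with three numbers $a<\vartheta<b$, such that:
\begin{itemize}
\item $g(a)=g(b)=0$ and $g>0$ on $(\vartheta,b)$;
\item either $g=0$ on $(a,\vartheta)$ or $g<0$ on $(a,\vartheta)$;
\item $g$ is nonincreasing on $(-\infty,a+\delta]$ and on $[b-\delta,+\infty)$ for some $\delta>0$.
\end{itemize}
Convergence in $\mathcal F$ means locally uniform convergence together with convergence of $(a,\vartheta,b)$. We call $g\in\mathcal F$ \emph{regular} if it is $C^1$, $g'(\vartheta)>0$, and $g'$ is bounded above by a negative constant outside $(a,b)$. A bistable $f$ is regular.

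A \emph{profile} with speed $c$ is a bounded, nonincreasing, right-continuous distributional solution of
\begin{equation}\label{TW}
\mathcal L_\nu\phi+c\phi'+g(\phi)=0.
\end{equation}
It is $C^1$ if $c\ne0$, and in all cases \eqref{TW} holds at every point. A \emph{front} is a profile with $\phi(-\infty)=b$ and $\phi(+\infty)=a$. To \emph{normalize} a front at the level $s$ is to translate it so that $\phi\ge s$ on $(-\infty,0)$ and $\phi\le s$ on $(0,+\infty)$.

\begin{lemma}\label{flux}
Let $\phi$ be a profile and $p=\int y\,\nu(dy)$. Then $g(\phi(\pm\infty))=0$ and
\begin{equation}\label{balance}
\int_\R g(\phi)\,dz=(c-p)\big(\phi(-\infty)-\phi(+\infty)\big).
\end{equation}
If $\phi$ is not constant, then $g(\phi)\ge0$ implies $c>p$, and $g(\phi)\le0$ implies $c<p$.
\end{lemma}
\begin{proof}
The bounded function
\begin{equation}\label{F}
F(z):=\int\!\!\int_0^y\phi(z-r)\,dr\,\nu(dy)-c\phi(z)
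\end{equation}
satisfies $F'=g(\phi)$ and $F(\pm\infty)=(p-c)\phi(\pm\infty)$. This gives the first two assertions. For the last one, it suffices to exclude $g(\phi)=0$ a.e. In that case the finite measure $\phi'$ solves $\mathcal L_\nu\phi'+c\phi''=0$. The real part of the symbol of this equation is $\int(\cos\xi y-1)\,\nu(dy)$, which vanishes only on a countable set. Hence the Fourier transform of $\phi'$ is zero, and $\phi$ is constant.
\end{proof}

The next proof compares solutions from time $-\infty$, as in \cite{R,GLL}.

\begin{lemma}\label{order}
Let $\nu\in\mathcal M$ and $g\in\mathcal F$. Let $\phi_1,\phi_2$ be nonincreasing, and suppose that $\phi_1(z-c_1t)$ is a subsolution and $\phi_2(z-c_2t)$ a supersolution of $v_t=\mathcal L_\nu v+g(v)$. If
\[
\phi_1(+\infty)\le a\le\phi_2(+\infty)<\phi_1(-\infty)\le b\le\phi_2(-\infty),
\]
then $c_1\le c_2$.
\end{lemma}
\begin{proof}
Suppose $c_1>c_2$, and set $w=\phi_1(z-c_1t)-\phi_2(z-c_2t)$. Then $\sup w_+(t,\cdot)\to0$ as $t\to-\infty$. There is $T_0$ such that, for $t\le T_0$, each $z$ satisfies $\phi_1(z-c_1t)\le a+\delta$ or $\phi_2(z-c_2t)\ge b-\delta$. For such $t$ we have $g(\phi_1)\le g(\phi_2)$ wherever $w>0$. By \eqref{MP} with $C=0$, $w\le0$ for $t\le T_0$. By comparison, $w\le0$ for all $t$. Taking $z=(c_1+c_2)t/2$ and $t\to+\infty$ gives $\phi_1(-\infty)\le\phi_2(+\infty)$, a contradiction.
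\end{proof}

We use the following case of Yagisita's theorem \cite{Y}: a front exists if $\nu$ has a smooth compactly supported density and $g$ is regular. (One rescales $t$ and $u$ to make $\nu(\R)=1$, $a=0$ and $b=1$.)

\begin{proposition}\label{speed}
For every $(\nu,g)\in\mathcal M\times\mathcal F$ there is a front. Its speed $c(\nu,g)$ is unique and depends continuously on $(\nu,g)$.
\end{proposition}
\begin{proof}
Uniqueness follows from Lemma \ref{order}. Every pair $(\nu,g)$ is a limit of pairs covered by Yagisita's theorem. It therefore suffices to prove the following. If $(\nu_n,g_n)\to(\nu,g)$ and $\phi_n$ are fronts with speeds $c_n$, then a subsequence of $c_n$ converges to the speed of a front for $(\nu,g)$.

Let $F_n$ be the function \eqref{F} for $\phi_n$. If $c_n\ne0$, then $\phi_n$ takes the value $\vartheta_n$, and $F_n$ is maximal at such a point. Comparing this maximum with $F_n(\pm\infty)$ gives $c_n(\vartheta_n-a_n)\le C$ and $c_n(b_n-\vartheta_n)\ge-C$. So we may assume $c_n\to c$. By Helly's theorem, any sequence of translates of $\phi_n$ has a subsequence converging a.e.\ to a profile for $(\nu,g)$ with speed $c$ and values in $[a,b]$.

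First normalize at a level in $(\vartheta,b)$. The limit $\phi$ satisfies $\phi(-\infty)=b$ and $\phi(+\infty)\le\vartheta$. If it is not a front, then $g(\phi)\ge0$, so $c>p$ by Lemma \ref{flux}.

In that case, normalize at a level in $(a,\vartheta)$, and call the new limit $\tilde\phi$. Now $F_n$ is nonincreasing on $(0,+\infty)$, so $F_n\ge(p_n-c_n)a_n$ there. Letting $n\to\infty$ and then $z\to+\infty$, we get $(p-c)\tilde\phi(+\infty)\ge(p-c)a$. Hence $\tilde\phi(+\infty)=a$. By \eqref{balance}, $\int g(\tilde\phi)>0$. So $\tilde\phi$ exceeds $\vartheta$ somewhere, and $\tilde\phi(-\infty)=b$.
\end{proof}

Proposition \ref{fronts} follows, with $H(\xi)=c(\J_\xi,f)$. Lemma \ref{order} also shows that, for regular $g$ and small $\eps>0$,
\begin{equation}\label{TV}
c\big(\nu,g-\eps(b-a)\big)\le c(\nu',g)\le c\big(\nu,g+\eps(b-a)\big)\quad\text{if }\|\nu'-\nu\|\le\eps,
\end{equation}
where $\|\cdot\|$ is the total variation norm. The smallness condition on $\eps$ depends only on $g$.

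\begin{lemma}\label{strict}
Let $\nu\in\mathcal M$ have a density that is bounded below by a positive constant near $0$. Let $g_1\le g_2$ be regular, with $g_i'<\nu(\R)$ and $a_2<b_1$. Then $c(\nu,g_1)\le c(\nu,g_2)$. If the speeds are equal, then any two corresponding fronts are translates of each other, and $g_1=g_2$ on $[a_1,b_1]$.
\end{lemma}
\begin{proof}
We have $a_1\le a_2$ and $b_1\le b_2$, so the inequality follows from Lemma \ref{order}. Let $\phi_1,\phi_2$ be fronts with the same speed $c$. They are continuous even if $c=0$, because then $\nu(\R)\phi_i-g_i(\phi_i)=\nu*\phi_i$. Set $w_s=\phi_1(\cdot+s)-\phi_2$. Its limits at $\pm\infty$ are nonpositive.

At a positive maximum $z$ of $w_s$, the equations give $g_1(\phi_1(z+s))\ge g_1(\phi_2(z))$. Since $g_1$ is strictly decreasing on $(-\infty,a_1+\delta]$ and $[b_1-\delta,+\infty)$ for small $\delta$, this forces $\phi_1(z+s)>a_1+\delta$ and $\phi_2(z)<b_1-\delta$. Thus $-R\le z\le R-s$, with $R$ independent of $s$. In particular $w_s\le0$ for $s>2R$.

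As $a_2<b_1$, there is a least $s^*$ with $w_{s^*}\le0$. The maximum points of $w_s$ stay bounded as $s\uparrow s^*$, so $w_{s^*}$ has a zero. At each zero the equations give $\mathcal L_\nu w_{s^*}\ge0$, so $w_{s^*}$ vanishes nearby. Hence $w_{s^*}\equiv0$, and the equations give $g_1(\phi_2)=g_2(\phi_2)$.
\end{proof}

\begin{lemma}\label{even}
Let $\nu$ have an even density in $C_c^\infty$, positive at $0$, and let $g$ be regular with $g'<\nu(\R)$. Then $c(\nu,g)$ has the sign of $A(g):=\int_a^bg$. If $g$ is smooth and $A(g)=0$, then $c(\nu,g+M)/A(g+M)$ has a finite positive limit as $M\to0$.
\end{lemma}
\begin{proof}
Put $h(s)=\nu(\R)s-g(s)$, so that $h'\ge\kappa>0$ and $c\phi'-h(\phi)=-\nu*\phi$. Thus $\phi\in C^1$ with bounded derivative, also when $c=0$. Multiply \eqref{TW} by $\phi'$ and integrate. The nonlocal term vanishes because $\nu$ is even, and we obtain the identity of \cite{BFRW}:
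\[
c\int(\phi')^2=A(g).
\]

For the last assertion, let $\phi_M$ be fronts for $g+M$, normalized at a level in $(\vartheta,b)$. The bounded functions $v=\phi_M'$ and $v=\phi_M''$ solve $cv'-h'(\phi_M)v=Q$, with $Q=-\nu'*\phi_M$ and $Q=-\nu''*\phi_M+h''(\phi_M)(\phi_M')^2$ respectively. This gives $\|v\|_\infty\le\|Q\|_\infty/\kappa$, so $\phi_M$ is bounded in $C^2$.

Every $C^1_{\rm loc}$ limit as $M\to0$ is a profile with speed $0=p$, hence a front by Lemma \ref{flux}. By Lemma \ref{strict}, all these limits are translates of one front. Monotonicity and the bound on $\phi_M'$ make the tails of $\int(\phi_M')^2$ uniformly small. So this integral has a finite positive limit.
\end{proof}

Finally, we recall standard facts about \eqref{HJ} for continuous, positively $1$-homogeneous $H$; see \cite{B,Gi,BE}.
\begin{itemize}
\item[(V1)] There is a unique Lipschitz solution. It is $1$-Lipschitz in $x$ and $\max_e|c_e^*|$-Lipschitz in $t$. Locally uniform limits of solutions are solutions.
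\item[(V2)] If $\Theta$ is nondecreasing and Lipschitz, then $\Theta(\psi)$ is a solution.
\item[(V3)] The comparison principle holds between a Lipschitz solution and a Lipschitz sub- or supersolution. It also holds between a bounded Lipschitz solution and a bounded upper semicontinuous subsolution or lower semicontinuous supersolution.
\item[(V4)] If $H$ is the support function of a compact convex set $Z$, then $\psi(t,x)=\min_{x-tZ}\psi_0$. If $\psi_0$ is convex with conjugate $\psi_0^*$, then $\psi(t,x)=\sup_\xi\{x\cdot\xi-\psi_0^*(\xi)-tH(\xi)\}$.
\end{itemize}

\section{Proofs}\label{proofs}
\subsection{General Initial Support}
We first localize the comparison with planar fronts.

\begin{lemma}\label{local}
Let $e\in\Sph$ and $\sigma>c_e^*$. There is $\Gamma>0$ such that, for every small $\eta>0$, there is $R_\eta>0$ with the following property. For all $R>0$ and $d\in\R$, if $u_0\le\eta$ on $\{|x|\le R,\ x\cdot e\ge d\}$, then
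\[
u(t,x)\le3\eta\quad\text{for }|x|\le R-\Gamma t-R_\eta,\quad x\cdot e\ge d+\sigma t+R_\eta.
\]
Similarly, if $\sigma<c_e^*$ and $u_0\ge1-\eta$ on $\{|x|\le R,\ x\cdot e\le d\}$, then $u(t,x)\ge1-3\eta$ for $|x|\le R-\Gamma t-R_\eta$ and $x\cdot e\le d+\sigma t-R_\eta$.
\end{lemma}
\begin{proof}
For small $\delta>0$, the function $g(s)=\max_{0\le r\le\delta}f(s+r)$ belongs to $\mathcal F$, with $(a,\vartheta,b)=(0,\theta-\delta,1)$. By Proposition \ref{speed}, we can fix $\delta$ so that $c:=c(\J_e,g)<\sigma$. Let $\phi$ be a corresponding front.

Let $m_1=\int|y|\J(y)\,dy$ and $\Gamma=2m_1/\delta$. Define $\Psi=1$ on $(-\infty,0]$ and
\[
\Gamma\Psi(z)=\int\!\!\int_0^{|y|}\Psi(z-r)\,dr\,\J(y)\,dy\quad\text{for }z>0.
\]
(This is the Cram\'er--Lundberg equation for a ruin probability.) It is solved by contraction among nonincreasing functions with values in $[0,1]$. On $(0,+\infty)$ the solution is Lipschitz and satisfies
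\[
\Psi\le\delta/2,\qquad\Psi(+\infty)=0,\qquad-\Gamma\Psi'(z)=\int\big(\Psi(z-|y|)-\Psi(z)\big)\J(y)\,dy.
\]
Since $|x-y|\le|x|+|y|$, the function $v(t,x)=\Psi(R-\Gamma t-|x|)$ satisfies $v_t\ge\mathcal Lv$ in the cone $\{|x|<R-\Gamma t\}$.

Let $\eta\le\delta/2$, choose $z_0$ with $\phi(-z_0)\ge1-\eta$, and set
\[
\bar u(t,x)=\phi(x\cdot e-d-ct-z_0)+\eta+v(t,x).
\]
Inside the cone, $\eta+v\le\delta$, so $\bar u_t-\mathcal L\bar u\ge g(\phi)\ge f(\bar u)$. Outside the cone, $\bar u\ge1\ge u$. Also $\bar u(0,\cdot)\ge u_0$. By \eqref{MP}, $u\le\bar u$. It remains to choose $R_\eta$ with $\phi(R_\eta-z_0)\le\eta$ and $\Psi(R_\eta)\le\eta$.

For the second statement, take $g(s)=\min_{0\le r\le\delta}f(s-r)$, with $(a,\vartheta,b)=(0,\theta+\delta,1)$. Use the function $\phi(x\cdot e-d-ct+z_0)-\eta-v$, where $\phi(z_0)\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
Suppose that (a) fails. After translations, there are solutions $u^n$, $\psi^n$ and times $T_n\to+\infty$ with $u^n(T_n,0)>\eps$ and $\psi^n(T_n,0)\ge\eps T_n$. Subtracting a nonnegative constant from $\psi^n$ preserves the hypothesis, so we may assume $\psi^n(T_n,0)=\eps T_n$. Along a subsequence, $\psi^n(T_nt,T_nx)/T_n$ converges locally uniformly to a solution $\psi$ with $\psi(1,0)=\eps$.

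Let $\Omega$ be the relatively open set of points of $[0,+\infty)\times\R^N$ near which $u^n(T_nt,T_nx)\to0$ uniformly. Let $v=0$ on $\Omega$ and $v=-1$ elsewhere. Then $v$ is lower semicontinuous. By Lemma \ref{local}, $v(0,x)=0$ whenever $\psi(0,x)>0$.

We claim that $v$ is a supersolution of \eqref{HJ}. Let $\varphi\in C^1$, and let $v-\varphi$ have a local minimum at $(t_0,x_0)$ with $t_0>0$. If this point is in $\Omega$, the derivatives of $\varphi$ vanish there, and there is nothing to prove. Otherwise, all nearby points with $\varphi>\varphi(t_0,x_0)$ belong to $\Omega$.

Assume that $\varphi_t+H(\nabla\varphi)<0$ at $(t_0,x_0)$. Write $\nabla\varphi=\varrho e$ with $\varrho\ge0$, and choose $c_e^*<\sigma<\sigma'$ with $\varphi_t+\varrho\sigma'<0$. Let $\Gamma$ be given by Lemma \ref{local}. For small $h>0$, Taylor's formula shows that the compact set
\[
\{t_0-h\}\times\{x:\ |x-x_0|\le2\Gamma h,\ (x-x_0)\cdot e\ge-\sigma'h\}
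\]
lies in $\Omega$. Apply Lemma \ref{local} to $u^n$ from time $T_n(t_0-h)$, with center $T_nx_0$, $R=2\Gamma hT_n$ and $d=-\sigma'hT_n$. For every small $\eta$ and all large $n$, we get $u^n(T_nt,T_nx)\le3\eta$ in a neighborhood of $(t_0,x_0)$ that does not depend on $\eta$. Hence $(t_0,x_0)\in\Omega$. This contradiction proves the claim.

Let $\Theta(s)=\min\{0,\max\{-1,s/\eps-1\}\}$. Then $v\ge\Theta(\psi)$ at $t=0$, and so for all $t$ by (V2) and (V3). Thus $(1,0)\in\Omega$, which contradicts $u^n(T_n,0)>\eps$.

For (b), argue again by contradiction, now with $\psi^n(T_n,0)=-\eps T_n$. As $R\to+\infty$, the solution with datum $\beta\mathbbm 1_{B_R}$ increases to the solution of $y'=f(y)$, $y(0)=\beta$, which tends to $1$. So there are $\tau_n,R_n=o(T_n)$ such that $u^n(\tau_n,\cdot)\ge1-o(1)$ uniformly on $\{\psi^n(0,\cdot)<-R_n\}$. Let $\Omega$ be the set of points near which $u^n(\tau_n+T_nt,T_nx)\to1$ uniformly. The argument above, with the second half of Lemma \ref{local}, shows that $1-\mathbbm 1_\Omega$ is a subsolution and lies below $1+\Theta(\psi+\eps)$. Hence $(1,0)\in\Omega$, again a contradiction.
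\end{proof}

\begin{proof}[Proof of Corollary \ref{erosion}]
Let $U\subset B_R$ and $\psi_0=|x|-R$. Comparison with affine solutions gives
\[
\psi(t,x)\ge\max_e(x\cdot e-c_e^*t)-R\ge-r_-t-R.
\]
Parts 1 and 2 follow from Theorem \ref{law}(a); the set in part 2 is $\{x:x\cdot e\le c_e^*\text{ for all }e\}$. For part 3, take $\psi_0=R-|x|$. Then $\psi\le R-r_+t$, and Theorem \ref{law}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FGformula}]
For (i) and (ii), fix $x_0\in\mathcal S$ and pass to the frame moving with velocity $x_0$. This replaces $c_e^*$ by $c_e^*-x_0\cdot e$ and preserves Theorem \ref{law}. So we may assume $\gamma\le c_e^*\le\Gamma$ with $0<\gamma\le1$. By (V3) and (V4), every solution satisfies
\begin{equation}\label{cones}
\min_{|y-x|\le\Gamma s}\psi(t,y)\le\psi(t+s,x)\le\min_{|y-x|\le\gamma s}\psi(t,y).
\end{equation}
In particular $\psi^V(s,\cdot)\le(\psi^V(0,\cdot)-\gamma s)_+$. By (V2) and (V3), $\psi^V(t+s,\cdot)\le(\psi^V(t,\cdot)-\gamma s)_+$. Taking $s=\psi^V(t,x)/\gamma$ and using \eqref{cones}, we obtain
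\begin{equation}\label{nofat}
\dist(x,\W_t(V))\le\frac\Gamma\gamma\,\psi^V(t,x).
\end{equation}

\textit{Step 1. Growth of a ball.} Fix $\beta\in(\theta,1)$. For $\psi_0=|x|-R$, \eqref{cones} gives $\psi(R,\cdot)\le-\gamma R/2$ on $B_{(1+\gamma/2)R}$. By Theorem \ref{law}(b), there is $\rho$ such that, for $R\ge\rho$,
\[
u_0\ge\beta\text{ on }B_R\quad\Longrightarrow\quad u(R,\cdot)\ge\beta\text{ on }B_{(1+\gamma/2)R}.
\]
Let $t_0=0$ and $t_{j+1}=t_j+\rho+\gamma t_j/2$. Iterating around each point of $V:=U_\rho$, we find $u(t_j,\cdot)\ge\beta$ on $\{\dist(\cdot,V)<\gamma t_j/2\}$.

Given $\eps\in(0,1)$ and $t$ large, choose $t_j\in[\eps t/2,\eps t]$. Apply Theorem \ref{law}(b) from time $t_j$, with $\psi_0=\dist(\cdot,V)-\gamma t_j/2$. Since $\psi^V$ is nonincreasing in time,
\begin{equation}\label{inner}
\inf\big\{u(t,x):\ \psi^V((1-\eps)t,x)\le\gamma\eps t/8\big\}\to1\quad\text{as }t\to+\infty.
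\end{equation}

\textit{Step 2. Proof of {\rm(i)}.} By Theorem \ref{law}(a) and \eqref{nofat}, $F_\lambda(t)$ lies within $o(t)$ of $\W_t(U)$. Conversely, $|\psi^U-\psi^V|\le d_{\mathcal H}(U,V)$. So \eqref{inner} gives $\W_{(1-\eps)t}(U)\subset F_\lambda(t)$ for large $t$. By \eqref{cones}, $\W_t(U)$ lies within $\Gamma\eps t$ of $\W_{(1-\eps)t}(U)$. As $\eps$ is arbitrary, (i) follows.

\textit{Step 3. Proof of {\rm(ii)}.} The hypothesis gives $\mathcal U(U)=\mathcal U(V)=\Sph\setminus\mathcal B(U)$. Hence each point of $\mathcal C$ is a limit of points of $V/t$, and each limit point of $U/t$ lies in $\mathcal C$. Therefore $\dist(tx,U)/t$ and $\dist(tx,V)/t$ tend locally uniformly to $\dist(x,\mathcal C)$. By (V1), both $\psi^U(ts,tx)/t$ and $\psi^V(ts,tx)/t$ tend locally uniformly to $\psi^{\mathcal C}(s,x)$.

By Theorem \ref{law}(a), $u(t,tx)\to0$ locally uniformly outside $\W_1(\mathcal C)$. By \eqref{inner}, $u(t,tx)\to1$ uniformly on compact subsets of $\W_{1-\eps}(\mathcal C)=(1-\eps)\W_1(\mathcal C)$. Each compact subset of $\operatorname{int}\W_1(\mathcal C)$ lies in one of these sets. By \eqref{cones}, these sets lie in $\operatorname{int}\W_1(\mathcal C)$, so $\W_1(\mathcal C)$ is the closure of its interior. This proves (ii).

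\textit{Step 4. The formulas.} For convex $V$, the conjugate of $\dist(\cdot,V)$ equals $h_V$ on the closed unit ball and $+\infty$ elsewhere. So (V4) gives \eqref{hopf}, and in particular $\W_1(\{0\})=\overline{\mathcal S}$. If $H$ is convex, it is the support function of $\overline{\mathcal S}$, and (V4) gives the Minkowski sum.

If $H$ is not convex, then $h_{\mathcal S}(e)<c_e^*$ for some $e$, and the Minkowski sum is wrong for $V=\{x\cdot e\le0\}$. Let $z\in\partial\mathcal S$ satisfy $z\cdot e=h_{\mathcal S}(e)$. Since $z\notin\mathcal S$, we have $z\cdot e'=c_{e'}^*$ for some $e'$, and $e'\ne e$. Thus $\mathcal S$ has two outer normals at $z$.
\end{proof}

\subsection{Kernels with Many Scales}
In this subsection $f$ is bistable. Seen from the front, a very long jump comes either from far behind or from far ahead. It therefore acts as a constant source and a linear loss. This leads to the reactions
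\[
g_{k,M}(s):=f(s)-ks+M,\qquad k\ge0,\ M\in\R.
\]
Let $\mathcal D$ be the relatively open set of $(k,M)$ for which $g_{k,M}$ is regular. On $\mathcal D$, the zeros $a<\vartheta<b$ are $C^1$ functions of $(k,M)$. For a smooth compactly supported probability density $\omega$ on $\R^N$, put $\omega^L=L^{-N}\omega(\cdot/L)$.

\begin{lemma}\label{far}
Let $\mathcal K\subset\mathcal D$ be compact. There are $C,\eps_0>0$, depending only on $f$ and $\mathcal K$, with the following property. Let $\eps\in(0,\eps_0]$ and $\eta>0$, let $\mu$ be a positive multiple of a kernel, and let $q(e)=\int_{y\cdot e>0}\omega$. If $L$ is large enough, then for every $(k,M)\in\mathcal K$ and $e\in\Sph$ there is $m\in[a,b]$ such that
\begin{gather*}
\big|m-q(e)b-(1-q(e))a\big|\le C\eps,\\
\big|c\big((\mu+\eps\omega^L)_e,\,g_{k,M}\big)-c\big(\mu_e,\,g_{k+\eps,M+\eps m}\big)\big|<\eta.
\end{gather*}
\end{lemma}
\begin{proof}
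Choose $\eps_0$ and $C_0$ so that, for $\eps\le\eps_0$, $(k,M)\in\mathcal K$ and $m\in[a,b]$, the reaction $g_{k+\eps,M+\eps m}$ is regular and its zeros are within $C_0\eps$ of $a,\vartheta,b$. We also require that $4C_0\eps_0$ be less than $\vartheta-a$ and $b-\vartheta$, and that \eqref{TV} apply. Take $C=2C_0$.

Suppose the conclusion fails along $L_n\to+\infty$ and $(k_n,M_n,e_n)\to(k,M,e)$. The corresponding fronts $\phi_n$ solve
\begin{gather*}
\mathcal L_{\mu_{e_n}}\phi_n+c_n\phi_n'+g_{k_n,M_n}(\phi_n)+\eps(m_n-\phi_n)=0,\\
m_n(z)=\int\phi_n(-L_ny\cdot e_n)\,\omega(y+ze_n/L_n)\,dy.
\end{gather*}
By \eqref{TV}, we may assume $c_n\to c$. Note that $m_n(z)-m_n(0)\to0$ locally uniformly. Hence, after any normalization and along a subsequence, $m_n(0)\to m\in[a,b]$, and $\phi_n$ converges a.e.\ to a profile $\phi$ for $(\mu_e,g_{k+\eps,M+\eps m})$ with speed $c$.

Normalize first at $(\vartheta+b)/2$, and then at $(a+\vartheta)/2$. If the first limit is not a front, it joins the upper zero to the middle one, and $c>p$ by Lemma \ref{flux}, where $p=\int y\,\mu_e(dy)$. If the second is not a front, then $c<p$ in the same way. So one of them is a front, and we keep that normalization. Then $c=c(\mu_e,g_{k+\eps,M+\eps m})$.

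If $y\cdot e>0$, all limit points of $\phi_n(-L_ny\cdot e_n)$ lie in $[\phi(-\infty),b]\subset[b-C_0\eps,b]$. If $y\cdot e<0$, they lie in $[a,a+C_0\eps]$. Thus $|m-q(e)b-(1-q(e))a|\le C_0\eps$. By Proposition \ref{speed}, the number $m_n(0)$ satisfies both required inequalities for large $n$, a contradiction.
\end{proof}

Fix a radial kernel $\J_0\in C_c^\infty$. Let $K\in(0,1)$, and let $(\omega_k)_{0\le k\le K}$ be smooth compactly supported probability densities such that $q(k,e)=\int_{y\cdot e>0}\omega_k$ is continuous. For each $e$, consider
\begin{equation}\label{ODE}
\frac{dM}{dk}=q(k,e)\,b(k,M)+\big(1-q(k,e)\big)\,a(k,M),\qquad M(0)=0.
\end{equation}
Put $c_0(M)=c\big((1-K)(\J_0)_e,\,g_{K,M}\big)$, which does not depend on $e$.

\begin{proposition}\label{cascade}
Let $E\subset\Sph$ be compact. Suppose that, for each $e\in E$, the solution $M(k,e)$ of \eqref{ODE} exists in $\mathcal D$ for $0\le k\le K$. Then for every $\eta>0$ there is a kernel $\J\in C_c^\infty$ with
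\[
|c_e^*-c_0(M(K,e))|<\eta\quad\text{for all }e\in E.
\]
\end{proposition}
\begin{proof}
Let $\mathcal K\subset\mathcal D$ be a compact neighborhood of the graphs of these solutions. Let $\eps=K/n$ with $n$ large. Set $\mu^n=(1-K)\J_0$ and, for $j=n-1,\dots,0$,
\[
\mu^j=\mu^{j+1}+\eps\,\omega_{j\eps}^{L_j}.
\]
Here $L_j$ is given by Lemma \ref{far} for the measure $\mu^{j+1}$, with accuracy $\eta/(2n)$. Then $\J=\mu^0$ is a kernel in $C_c^\infty$.

Fix $e\in E$ and let $M_0=0$. As long as $(j\eps,M_j)\in\mathcal K$, the lemma provides $m_j$ such that $M_{j+1}=M_j+\eps m_j$ satisfies
\[
\big|c(\mu^j_e,g_{j\eps,M_j})-c(\mu_e^{j+1},g_{(j+1)\eps,M_{j+1}})\big|<\frac\eta{2n}.
\]
The sequence $M_j$ is Euler's scheme for \eqref{ODE}, with an error at most $C\eps^2$ at each step, and $C$ is independent of $n$. So for large $n$ it stays in $\mathcal K$, and $M_n\to M(K,e)$ uniformly in $e$. Summing over $j$ gives $|c_e^*-c_0(M_n)|<\eta/2$. Since $c_0$ is continuous, the result follows.
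\end{proof}

Set $\ell=b-a$ and $A=\int_a^bg_{k,M}$. Then $\partial_MA=\ell$ and $\partial_kA=-\ell(a+b)/2$. Along solutions of \eqref{ODE},
\begin{equation}\label{area}
\frac{dA}{dk}=\ell^2\Big(q-\frac12\Big),\qquad\frac{da}{dk}=\frac{q\ell}{k-f'(a)},\qquad\frac{db}{dk}=-\frac{(1-q)\ell}{k-f'(b)}.
\end{equation}
In particular $a$ and $b$ stay in $[0,1]$. If $f'<1$, then $g_{K,M}'<1-K$, and $c_0(M)$ has the sign of $A(K,M)$ by Lemma \ref{even}.

\subsection{Nonemptiness of the Intrinsic Spreading Set}
Let $\xi_0,\dots,\xi_N\in\Sph$ be the vertices of a regular simplex, so that $\sum\xi_i=0$ and $\xi_i\cdot\xi_j<0$ for $i\ne j$. Then
\begin{equation}\label{mean}
r_-\le\frac1{N+1}\sum_{i=0}^Nc^*_{\xi_i}.
\end{equation}
Let $\omega_*$ be a smooth probability density that gives mass $1/(N+1)$ to a small ball around each $\xi_i$. Then $\int_{y\cdot\xi_i>0}\omega_*=1/(N+1)$ for every $i$.

\begin{proof}[Proof of Theorem \ref{nonempty}]
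\textit{Proof of {\rm(i)}.} In the ignition case, Lemma \ref{flux} gives $c_e^*>\mathbf p\cdot e$. In the bistable case, take $\J=(N\omega_*+\J_0)/(N+1)$. Then $\J_{\xi_i}((0,+\infty))\le2/(N+1)$. If $2/(N+1)\le|f(\theta/2)|$, the function equal to $1$ for $z<0$ and to $\theta/2$ for $z\ge0$ is a stationary supersolution in each direction $\xi_i$. By Lemma \ref{order}, $c_{\xi_i}^*\le0$. So $r_-\le0$ by \eqref{mean}.

\textit{Proof of {\rm(ii)}.} We first show that $r_-\ge0$ whenever $\sum f(v_i)\ge0$ on the closed simplex. The argument uses an invariant convex set, in the spirit of \cite{W75}.

Let $x_0$ attain the maximum defining $r_-$. The convex hull of the directions with $c_e^*-x_0\cdot e=r_-$ contains $0$, since otherwise a small displacement of $x_0$ would increase the minimum. By Carath\'eodory's theorem, there are such directions $e_0,\dots,e_N$, possibly repeated, whose convex hull contains $0$. The half-spaces $\{x\cdot e_i\le0\}$ therefore cover $\R^N$.

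Let $u_i$ be the solution starting from the indicator of the $i$-th half-space, and let $w=1-\sum u_i$. Then $w(0,\cdot)\le0$. Where $w>0$, adding $w$ to one coordinate of $(u_i)$ gives a point of the simplex. Hence $\sum f(u_i)\ge-Cw$ there, with $C$ a Lipschitz constant of $f$. By \eqref{MP}, $\sum u_i\ge1$ for all $t$. If $r_-<0$, however, then $x_0\cdot e_i>c_{e_i}^*$, and Theorem \ref{law}(a) gives $u_i(t,tx_0)\to0$ for every $i$. Therefore $r_-\ge0$.

Now assume \eqref{simplex}. Let $\zeta\in C_c^\infty((\theta,1))$ be nonnegative and nonzero. For small $\delta>0$, the reaction $\tilde f=f-\delta\zeta$ is bistable and satisfies $\tilde f'<1$. It also satisfies $\sum\tilde f(v_i)\ge0$ on the simplex, because the points with a coordinate in $\operatorname{supp}\zeta$ form a compact set containing no vertex. By Lemma \ref{strict}, the speeds of $f$ are strictly larger than those of $\tilde f$ in every direction. Hence $r_->0$.

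\textit{Proof of {\rm(iii)}.} Some $v_i$ is at least $1/(N+1)$. So if $\tau\le1/(N+1)$, every $f\in\mathcal N_\tau$ satisfies \eqref{simplex}.

Let $\tau>q:=1/(N+1)$. Choose $q<\theta_1<\theta_2<b_*<\min\{\tau,2\theta_1-q\}$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,\theta_1]$ and to $1$ on $[\theta_2,+\infty)$, with $\chi'$ first strictly increasing and then strictly decreasing in between. Take
\[
f(s)=\alpha(\chi(s)-s),\qquad K=\frac{\alpha(1-b_*)}{b_*-q},
\]
with $\alpha$ so small that $f'<1$ and $K<1$. For $\omega_k=\omega_*$ and $e=\xi_i$, the solution of \eqref{ODE} is
\[
M=qk,\qquad a=\frac{qk}{k+\alpha}<q,\qquad b=\frac{qk+\alpha}{k+\alpha}\ge b_*\qquad(0\le k\le K).
\]
It stays in $\mathcal D$ because $a<\theta_1<\theta_2<b$. At $k=K$ we have $b=b_*$ and
\[
A=\alpha\Big(\int_a^b\chi-\frac\ell2\Big)\le\alpha\Big(\frac{a+b}2-\theta_1\Big)<0.
\]
Proposition \ref{cascade} gives a kernel with $c_{\xi_i}^*<0$ for all $i$, so $r_-<0$ by \eqref{mean}. By continuity, this remains true for $f+\delta s(1-s)$ with small $\delta>0$, and that reaction belongs to $\mathcal N_\tau$.

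\textit{Proof of {\rm(iv)}.} On the simplex, the numbers $v_i(1-v_i)$ are ordered like the $v_i$, because $v_i+v_j\le1$ for $i\ne j$. Chebyshev's sum inequality gives
\[
\sum f(v_i)\ge\alpha\Big(\frac1{N+1}-\theta\Big)\sum v_i(1-v_i).
\]
So \eqref{simplex} holds when $\theta<1/(N+1)$.

For the second statement, take again $\omega_k=\omega_*$, $e=\xi_i$ and $q=1/(N+1)$. On $[0,1]$ we have $g_{k,M}(s)=\alpha(s-a)(b-s)(s-\vartheta)$. Let $y=(2\vartheta-a-b)/\ell\in(-1,1)$ and $D=\max f'-k=\max g_{k,M}'$. Then
\[
A=-\frac{\alpha\ell^4y}{12},\qquad D=\frac{\alpha\ell^2(3+y^2)}{12},\qquad\frac A{D^2}=-\frac{12}\alpha\,Y,\qquad Y:=\frac y{(3+y^2)^2}.
\]
Using \eqref{area} and $dD/dk=-1$, we obtain
\[
D\,\frac{dY}{dk}=\frac{Q(y)-q}{3+y^2},\qquad Q(y):=\frac12+\frac{2y}{3+y^2}.
\]
Both $Y$ and $Q$ are increasing functions of $y\in(-1,1)$. At $k=0$,
\[
y=2\theta-1,\qquad Q(y)=\frac{\theta(1+\theta)}{2(1-\theta+\theta^2)}.
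\]
The hypothesis on $\theta$ says exactly that this value exceeds $q$. Hence $y$ increases, and $D\,dY/dk$ is bounded below by a positive constant. The solution can be continued in $\mathcal D$ as long as $D$ stays away from $0$ and $y$ stays away from $1$. Since $\int_0^{\max f'}dk/D=+\infty$, we have $y>0$ at some $K\in(0,\max f')\subset(0,1)$. There $A<0$, and we conclude as in (iii).
\end{proof}

\subsection{Geometry of the Front Speeds}
\begin{proof}[Proof of Theorem \ref{universal}]
\textit{Step 1. The reaction.} Let $f_0(s)=s(1-s)(s-\frac12)$ and $K=3/16$. Take a nonzero $\zeta\in C_c^\infty((3/4,1))$, and set $f=f_0+\delta\zeta'$ with $\delta>0$ small. Then $f$ is bistable, $f'<1$ and $\int_0^1f=0$.

Consider \eqref{ODE} with $q\equiv\frac12$. For $f_0$ the solution is $M=k/2$, with $a,b=\frac12\mp(\frac14-k)^{1/2}$. So for small $\delta$, the solution $\bar M(k)$ for $f$ exists in $\mathcal D$ on $[0,K]$. By \eqref{area}, $A=0$ along it. Since $f=f_0$ on $[\frac14,\frac34]$, we also have $A(K,K/2)=0$. As $\partial_MA>0$, it follows that $\bar M(K)=K/2$, $a(K)=\frac14$ and $b(K)=\frac34$.

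Near this solution we use $(k,A)$ as coordinates. Then
\[
\ell(k,A)^2=\ell_0(k)^2\big(1+w(k)A+O(A^2)\big),\qquad w=\frac2{\ell_0^2}\Big(\frac1{k-f'(b)}-\frac1{k-f'(a)}\Big),
\]
where $\ell_0$, $a$ and $b$ are evaluated along $\bar M$. We have $w(0)=w(K)=0$. If $w\equiv0$, then $f'(a)=f'(b)$, and \eqref{area} gives $a+b\equiv1$. Then $f'(s)=f'(1-s)$ on $[\frac34,1]$, so $\zeta''\equiv0$, which is false. Therefore $w'$ takes both signs in $(0,K)$.

\textit{Step 2. The long jumps.} We may assume that $G$ is a polynomial, with even part $G_0$ and odd part $G_1$. On the sphere,
\[
G_0(e)=\frac14\sum_{i=1}^N\big[(e_i+e_iG_0(e))^2-(e_i-e_iG_0(e))^2\big].
\]
Thus $G_0=\sum_j\sigma_jP_j^2$ with signs $\sigma_j=\pm1$ and odd polynomials $P_j$. By Step 1, there are $\chi_j\in C_c^\infty((0,K))$ with disjoint supports and $-\frac12\int w'\chi_j^2=\sigma_j$. For small $\eps>0$, define
\[
P(k,e)=\sum_j\chi_j(k)P_j(e),\qquad q(k,e)=\frac12+\frac{\eps\,\partial_kP(k,e)+\eps^2G_1(e)/K}{\ell_0(k)^2}.
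\]

The hemispherical transform, which sends a function $v$ on $\Sph$ to $e\mapsto\int_{\xi\cdot e>0}v(\xi)\,d\xi$, multiplies the spherical harmonics of each odd degree by a nonzero constant \cite[Section 3.4]{Gr}. So $q(k,\cdot)-\frac12$ is the transform of an odd polynomial $v_k$, of size $O(\eps)$ uniformly in $k$. For small $\eps$, the function $|\Sph|^{-1}+v_k$ is a probability density on the sphere. Multiplying it by a normalized smooth radial bump supported away from $0$ gives densities $\omega_k$ that realize $q$.

\textit{Step 3. The speeds.} The first equation in \eqref{area} becomes
\[
\frac{dA}{dk}=\big(1+wA+O(A^2)\big)\big(\eps\,\partial_kP+\eps^2G_1/K\big),\qquad A(0)=0.
\]
For small $\eps$ its solution exists on $[0,K]$, and $A=\eps P+O(\eps^2)$ uniformly in $k$ and $e$. Integrating, and using $P=0$ at $k=0$ and $k=K$, we find
\[
A(K,e)=\eps^2\Big(G_1(e)-\frac12\int_0^Kw'P^2\,dk\Big)+O(\eps^3)=\eps^2G(e)+O(\eps^3).
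\]
By Lemma \ref{even}, there is $\gamma>0$ such that $c_0(M(K,e))=\gamma\eps^2G(e)+o(\eps^2)$ uniformly in $e$. Proposition \ref{cascade}, with accuracy $\eps^3$, gives a kernel $\J\in C_c^\infty$ whose speeds have the same expansion. Replacing $\J$ by $L^{-N}\J(\cdot/L)$ multiplies all speeds by $L$. We take $L=(\gamma\eps^2)^{-1}$ and $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\mathrm e_1,\mathrm e_2$ be the first two coordinate vectors.

\textit{Proof of {\rm(i)}.} Choose $r>0$ with $\frac1{1+r}<\theta<\frac2{2+r}$. Then choose an integer $L$ with $\theta^{-1}-1\le r(1-\theta^L)$, and $\beta<1$ with $\frac{2\beta}{2+r}>\theta$. For small $\eps>0$,
\begin{equation}\label{push}
2\eps\beta-(2+r)\eps s+f(s)>0\quad\text{for all }s\in[0,\beta].
\end{equation}
Consider the probability measure
\[
\mu=\eps\delta_{\mathrm e_1}+\eps\delta_{\mathrm e_2}+r\eps\,\delta_{-L(\mathrm e_1+\mathrm e_2)}+\big(1-(2+r)\eps\big)\delta_0.
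\]
In the directions $\mathrm e_1$ and $\mathrm e_2$, the function $\min\{1,\theta^{\lceil z\rceil}\}$ is a stationary supersolution, by the choice of $L$. So $c(\mu_{\mathrm e_i},f)\le0$ by Lemma \ref{order}.

Suppose that the front $\phi$ for $\mu_{\mathrm e_1+\mathrm e_2}$ had a nonpositive speed. Then
\[
2\eps\phi(z-1)-(2+r)\eps\phi(z)+f(\phi(z))\le0\quad\text{for all }z.
\]
By \eqref{push}, $\phi(z-1)\ge\beta$ would imply $\phi(z)>\beta$, which contradicts $\phi(+\infty)=0$. So this speed is positive. By Proposition \ref{speed}, a small mollification of $\mu$ is a kernel with $H(\mathrm e_1+\mathrm e_2)>H(\mathrm e_1)+H(\mathrm e_2)$.

\textit{Proof of {\rm(ii)}.} By \eqref{TV} and Proposition \ref{speed}, the map $\J\mapsto c^*$ is continuous from $L^1$ to $C(\Sph)$. This gives openness.

For density, fix a kernel $\J$ and let $C$ be given by Lemma \ref{far} for $\mathcal K=\{(0,0)\}$. Take $\eps$ small, with $2C\eps<1$, and put $\mu=(1-\eps)\J$. By Lemma \ref{strict},
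\[
\Delta:=c\big(\mu_{\mathrm e_1},g_{\eps,\eps(1-C\eps)}\big)-c\big(\mu_{\mathrm e_1},g_{\eps,C\eps^2}\big)>0.
\]
Let $\omega$ be supported in $B_\delta(\mathrm e_2)$, and let $e^\pm=\sqrt{1-\delta^2}\,\mathrm e_1\pm\delta\mathrm e_2$. Then $q(e^+)=1$ and $q(e^-)=0$. For small $\delta$ and large $L$, Lemma \ref{far} and the monotonicity and continuity of the speed show that the kernel $\mu+\eps\omega^L$ satisfies
\[
c^*_{e^+}-c^*_{e^-}\ge\Delta/2.
\]
By \eqref{TV}, its speeds are bounded by a constant $C'$ independent of $\delta$ and $L$. If $H$ were convex, it would be $C'$-Lipschitz, giving $\Delta/2\le2C'\delta$. This is false for small $\delta$. Finally, the new kernel is within $2\eps$ of $\J$ in $L^1$.

\textit{Proof of {\rm(iii)}.} For $\theta=\frac12$, the symmetry $u\mapsto1-u$ gives $c_{-e}^*=-c_e^*$. By (ii), $H$ is not linear for an open dense set of kernels. For such a kernel and any $x$, the function $c_e^*-x\cdot e$ is odd and not identically zero, so it takes both signs. Hence $r_-<0<r_+$. By Proposition \ref{speed}, these inequalities persist for $\theta$ near $\frac12$.
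\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978), 33--76.
\bibitem{BE} M. Bardi and L. C. Evans, On Hopf's formulas for solutions of Hamilton--Jacobi equations, Nonlinear Anal. 8 (1984), 1373--1381.
\bibitem{B} G. Barles, Solutions de viscosit\'e des \'equations de Hamilton--Jacobi, Springer, 1994.
\bibitem{BS} G. Barles and P. E. Souganidis, A new approach to front propagation problems: theory and applications, Arch. Ration. Mech. Anal. 141 (1998), 237--296.
\bibitem{BFRW} P. W. Bates, P. C. Fife, X. Ren and X. Wang, Traveling waves in a convolution model for phase transitions, Arch. Ration. Mech. Anal. 138 (1997), 105--136.
\bibitem{BG} C. H. Bennett and G. Grinstein, Role of irreversibility in stabilizing complex and nonergodic behavior in locally interacting discrete systems, Phys. Rev. Lett. 55 (1985), 657--660.
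\bibitem{Ch} X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, Adv. Differential Equations 2 (1997), 125--160.
\bibitem{CDM} J. Coville, J. D\'avila and S. Mart\'inez, Nonlocal anisotropic dispersal with monostable nonlinearity, J. Differential Equations 244 (2008), 3080--3118.
\bibitem{DG} W. Ding and T. Giletti, Admissible speeds in spatially periodic bistable reaction-diffusion equations, Adv. Math. 389 (2021), 107889.
\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977), 335--361.
\bibitem{FG} M. I. Freidlin and J. G\"artner, On the propagation of concentration waves in periodic and random media, Soviet Math. Dokl. 20 (1979), 1282--1286.
\bibitem{Gi} Y. Giga, Surface Evolution Equations: A Level Set Approach, Birkh\"auser, 2006.
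\bibitem{GG} J. Gravner and D. Griffeath, Threshold growth dynamics, Trans. Amer. Math. Soc. 340 (1993), 837--870.
\bibitem{Gr} H. Groemer, Geometric Applications of Fourier Series and Spherical Harmonics, Cambridge University Press, 1996.
\bibitem{GHR} H. Guo, F. Hamel and L. Rossi, Reaction-diffusion equations in periodic media: spreading speeds and spreading sets, arXiv:2609.18795.
\bibitem{GLL} H. Guo, W.-T. Li and B. Liu, Propagation dynamics for multidimensional nonlocal diffusion equations: a general Freidlin--G\"artner formula, arXiv:2606.13050.
\bibitem{HR} F. Hamel and L. Rossi, Spreading speeds and spreading sets of reaction-diffusion equations, arXiv:2105.08344.
\bibitem{LZ} J. Lin and A. Zlato\v s, Stochastic homogenization for reaction-diffusion equations, Arch. Ration. Mech. Anal. 232 (2019), 813--871.
\bibitem{Ra} R. Rado, A theorem on general measure, J. London Math. Soc. 21 (1946), 291--300.
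\bibitem{R} L. Rossi, The Freidlin--G\"artner formula for general reaction terms, Adv. Math. 317 (2017), 267--298.
\bibitem{T} A. L. Toom, Stable and attractive trajectories in multicomponent systems, in Multicomponent Random Systems, Dekker, 1980, 549--575.
\bibitem{W75} H. F. Weinberger, Invariant sets for weakly coupled parabolic and elliptic systems, Rend. Mat. 8 (1975), 295--310.
\bibitem{W82} H. F. Weinberger, Long-time behavior of a class of biological models, SIAM J. Math. Anal. 13 (1982), 353--396.
\bibitem{Y} H. Yagisita, Existence of traveling wave solutions for a nonlocal bistable equation: an abstract approach, Publ. Res. Inst. Math. Sci. 45 (2009), 955--979.
\end{thebibliography}
\end{document}
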